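\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand\mymat[4]{{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}}
\def\Grit{\operatorname{Grit}}
\def\Borch{\operatorname{Borch}}
\def\TB{\operatorname{TB}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\Q{{\mathbb Q}}
\def\LA{{\mathcal L}}
\def\Half{{\mathcal H}}
\def\wh{^{\mathrm{w.h.}}}
\def\weak{^{\mathrm{weak}}}
\def\mero{^{\mathrm{mero}}}
\def\odd{_{\mathrm{odd}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}

\begin{document}
\title[Antisymmetric Borcherds Products]
{Antisymmetric Borcherds Products and the Lattice $D_{24}^{+}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gritsenko, Poor and Yuen attach an antisymmetric meromorphic paramodular
Borcherds product to each nonzero integral point of a certain algebraic set in
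$\C^{24}$. We derive their theorem from one identity, which expresses the Hecke
quotient of a theta block of $q$-order two through the theta series of the
lattice $D_{24}^{+}$. The identity also supplies a term that their formula lacks
in weight zero. We verify by hand the two families of integral points that they
found by computer.
\end{abstract}

\maketitle

\section{Introduction}

This article gives a short proof of the theorem by which Gritsenko, Poor and
Yuen \cite{GPY} turn solutions of a diophantine problem into antisymmetric
paramodular Borcherds products. Additive lifts cannot be antisymmetric, and their
construction filled this gap in low weight. It produced a weight two form of
level $587$ predicted by the conjecture of Brumer and Kramer \cite{BK}, as well
as canonical differentials on moduli spaces of Kummer surfaces. Poor, Shurman and
Yuen \cite{PSY2} adapted the construction to other levels. Gritsenko and Wang
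\cite{GW} later obtained infinitely many holomorphic examples of weight three by
pulling back a reflective modular form. We know of no proof of the general
theorem other than the original one.

The input of the Borcherds product is $\psi=(\phi|V_2-m\Xi)/\phi$, where $\phi$
and $\Xi$ are theta blocks in the sense of Gritsenko, Skoruppa and Zagier
\cite{GSZ}. The work lies in the quotient $(\phi|V_2)/\phi$. One needs to know
that it has no poles, that its coefficients are integers, and how its
$q$-expansion begins. In \cite{GPY} the first two facts are quoted from
\cite{BPE}. The third comes from expanding $\phi$ through $q^4$, applying $V_2$
and dividing series whose coefficients depend on the weight. We obtain all three
from the identity
\begin{equation}\label{intro}
\frac{\phi|V_2}{\phi}
=\frac{1}{\Delta}\sum_{v\in D_{24}^{+}}q^{v\cdot v/2}\,\zeta^{v\cdot d},
\end{equation}
valid in positive weight, where $d\in\Z^{24}$ is the vector that defines $\phi$.
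The right side is visibly holomorphic and integral, and its $q^0$-term is $24$
plus a sum over the roots of $D_{24}$. The diophantine condition then says that
subtracting $m\Xi/\phi$ leaves the $q^0$-term
$\sum_j(\zeta^{d_j}+\zeta^{-d_j})$. Besides classical facts on theta functions
and $V_2$, we quote only the general existence theorem for Borcherds products,
which \cite{GPY} also quotes.

The ingredients of \eqref{intro} are old. Hecke quotients were used as inputs of
Borcherds products by Gritsenko and Nikulin \cite{GN}, and were studied for
general theta blocks in \cite[\S6]{BPE} and \cite[\S4]{PSY1}. The device of
dividing the three terms of $\phi|V_2$ by $\phi$ separately belongs to that line
of work. The expression of the theta series of $D_n^{+}$ by Jacobi theta
functions is classical \cite[Ch.~4]{CS}. The right side of \eqref{intro} is a
specialization of the Jacobi form that gives Borcherds' form $\Phi_{12}$ at a
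Niemeier cusp, see Gritsenko \cite{G24}. Our contribution is to put these
together to prove the theorem. The choice of $\psi$, and the idea of reading the
index of $\Xi$ from second order terms, are taken from \cite{GPY}.

Theorems~\ref{main1} and~\ref{main2} below are Theorems~5.1 and~6.3 of
\cite{GPY}. In positive weight the hypotheses and conclusions are the same. In
weight zero we add $\frac12\phi$ to $\psi$. This change is forced, because without
it the asserted integrality of $\psi$ fails for every solution of weight zero, see
section~\ref{low}. We do not know whether such a solution exists. In either case
we prove the statement of \cite{GPY} for every $d$ for which it is true, and we
obtain the Borcherds product for every solution $d$. Section~\ref{families},
which the proof does not need, gives a direct argument for the two infinite
families of solutions in \cite{GPY}.

\section{Background}

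We keep the notation of \cite{GPY}. For $\mymat{\tau}zz{\omega}$ in the Siegel
upper half space $\Half_2$, put $q=e(\tau)$ and $\zeta=e(z)$, where
$e(x)=e^{2\pi ix}$. Let $K(N)$ be the paramodular group of level $N$. The space
$M_k\mero(K(N))^{\epsilon}$ consists of the meromorphic modular forms $F$ of
weight $k$ and trivial character for $K(N)$ that satisfy
$F\mymat{N\omega}{-z}{-z}{\tau/N}=\epsilon F\mymat{\tau}zz{\omega}$. They are
{\it antisymmetric\/} when $\epsilon=(-1)^{k+1}$.

Let $J_{k,N}\wh$ be the space of Jacobi forms of weight $k$ and index $N$ that
are holomorphic on $\Half_1\times\C$ and have finitely many negative powers of
$q$. Those with integral Fourier coefficients form $J_{k,N}\wh(\Z)$, and those of
$q$-order at least two form $J_{k,N}\weak(2)$. For $\phi\in J_{k,N}\wh$ put
$\tilde\phi=\phi\,e(N\omega)$. The Hecke operators $V_n$ of \cite[\S4]{EZ} map
$J_{k,N}\wh$ to $J_{k,nN}\wh$, and by definition
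\begin{equation}\label{V2}
(\phi|V_2)(\tau,z)=\tfrac12\left(\phi(\tfrac{\tau}2,z)
+\phi(\tfrac{\tau+1}2,z)+2^{k}\phi(2\tau,2z)\right).
\end{equation}
For $\Psi\in J_{0,N}\wh$ put $\Grit(\Psi)=\sum_{n\ge1}(\Psi|V_n)\,e(nN\omega)$.

Let $\eta=q^{1/24}\prod_{n\ge1}(1-q^n)$ and $\Delta=\eta^{24}$. We use Jacobi's
triple product identity in the forms
\begin{align}
\sum_{n\in\Z}(\pm1)^nq^{n^2/2}w^n
&=\prod_{n\ge1}(1-q^n)(1\pm q^{n-\frac12}w)(1\pm q^{n-\frac12}w^{-1}),
\label{J1}\\
\sum_{n\in\Z}(\pm1)^nq^{(n+\frac12)^2/2}w^{n+\frac12}
&=q^{\frac18}(w^{\frac12}\pm w^{-\frac12})\label{J2}\\
&\qquad\times\prod_{n\ge1}(1-q^n)(1\pm q^{n}w)(1\pm q^{n}w^{-1}).\notag
\end{align}
With $w=\zeta$ and the lower sign, \eqref{J2} is the odd theta function
$\vartheta(\tau,z)$. It vanishes exactly on $z\in\Z+\tau\Z$, and to order one.
For $r\in\N$, the function $\vartheta_r=\vartheta(\tau,rz)$ has weight $\frac12$,
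index $\frac12r^2$ and multiplier $v_\eta^3v_H^r$. Here $v_\eta$ is the
multiplier of $\eta$, of order $24$, and $v_H$ is a quadratic character of the
Heisenberg group \cite{GN}.

The next theorem is the case of trivial character of Borcherds' construction
\cite{B}, in the form given by Gritsenko and Nikulin.

\begin{thm}\label{BP}
{\rm(\cite[Theorem 2.1]{GN}; see also \cite[Theorem 3.3]{BPE})}
Let $N\in\N$ and $\Psi=\sum f(n,r)q^n\zeta^r\in J_{0,N}\wh(\Z)$. Put
\begin{gather*}
A=\tfrac1{24}\sum_{r\in\Z}f(0,r),\qquad
B=\tfrac12\sum_{r\ge1}rf(0,r),\qquad
C=\tfrac12\sum_{r\ge1}r^2f(0,r),\\
k=\tfrac12f(0,0),\qquad D_0=\sum_{n,n'\ge1}f(-nn',0).
\end{gather*}
If $A$ and $B$ are integers, then
$$
\Borch(\Psi)=\eta^{2k}\prod_{r\ge1}(\vartheta_r/\eta)^{f(0,r)}\,
e(C\omega)\exp(-\Grit(\Psi))
$$
continues from an open subset of $\Half_2$ to an element of
$M_k\mero(K(N))^{\epsilon}$, where $\epsilon=(-1)^{k+D_0}$.
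\end{thm}

\section{Theta Blocks and a Theta Series}

Let $d\in\Z^{24}$ be a nonzero vector with nonnegative entries, $k$ of which
vanish. Let $\LA$ be the list of the $48$ numbers $\pm d_j$, zeros included. The
theta block of $d$ is
\begin{equation}\label{TB}
\TB(d)=\eta^{2k}\prod_{d_j\ne0}\frac{\vartheta_{d_j}}{\eta}
=q^2\prod_{d_j\ne0}(\zeta^{d_j/2}-\zeta^{-d_j/2})
\prod_{n\ge1}\prod_{s\in\LA}(1-q^n\zeta^s).
\end{equation}
Its multiplier is $v_\eta^{48}v_H^{\sum d_j}$. Hence
$\TB(d)\in J_{k,N}\weak(2)$ whenever $N=\frac12\sum d_j^2$ is an integer. Put
$$
r_j=\zeta^{d_j}+\zeta^{-d_j},\qquad
\sigma_1=\sum_{1\le j\le24}r_j,\qquad
\sigma_2=\sum_{1\le i<j\le24}r_ir_j .
$$
Let $\delta=1$ if $k=0$, and $\delta=0$ otherwise.

The lattice $D_{24}$ consists of the vectors in $\Z^{24}$ with even coordinate
sum, and $D_{24}^{+}$ is its union with the coset
$D_{24}+(\frac12,\dots,\frac12)$. The series
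$$
\Theta_d(\tau,z)=\sum_{v\in D_{24}^{+}}q^{v\cdot v/2}\,\zeta^{v\cdot d}
$$
is holomorphic on $\Half_1\times\C$. The only nonzero $v$ with $v\cdot v<4$ are
the roots, which have two entries $\pm1$ and all others zero. Therefore
$\Theta_d=1+\sigma_2q+O(q^2)$, and
\begin{equation}\label{roots}
\Theta_d/\Delta=q^{-1}+(\sigma_2+24)+O(q).
\end{equation}

\begin{lm}\label{key}
If $\sum d_j$ is even and $\phi=\TB(d)$, then
$$
\frac{\phi|V_2}{\phi}+\frac{\delta}{2}\,\phi=\frac{\Theta_d}{\Delta}.
$$
\end{lm}

\begin{proof}
Put $w=\zeta^{d_j}$ in \eqref{J1} and in \eqref{J2}, multiply over
$j=1,\dots,24$, and divide by $\Delta$. The right sides become
\begin{align*}
U_{\pm}&=q^{-1}\prod_{n\ge1}\prod_{s\in\LA}(1\pm q^{n-\frac12}\zeta^s),\\
W_{\pm}&=q^{2}\prod_{j=1}^{24}(\zeta^{d_j/2}\pm\zeta^{-d_j/2})
\prod_{n\ge1}\prod_{s\in\LA}(1\pm q^{n}\zeta^s).
\end{align*}
The left sides become sums over $(n_1,\dots,n_{24})\in\Z^{24}$, and averaging
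over the two signs keeps the terms with $\sum n_j$ even. Thus
$$
\Theta_d/\Delta=\tfrac12(U_{+}+U_{-})+\tfrac12(W_{+}+W_{-}).
$$
On the other hand, the product \eqref{TB} shows that $W_{-}=\delta\phi$ and that
$$
\frac{\phi(\frac\tau2,z)}{\phi(\tau,z)}=U_{-},\qquad
\frac{\phi(\frac{\tau+1}2,z)}{\phi(\tau,z)}=U_{+},\qquad
\frac{2^k\phi(2\tau,2z)}{\phi(\tau,z)}=W_{+},
$$
since each vanishing $d_j$ contributes a factor $2$ to $W_{+}$. Now use
\eqref{V2}.
\end{proof}

\section{First Version of the Theorem}

For $n\in\N$ and $a\in\Z$, write
$$
[n]_a=\sum_{i=0}^{n-1}\zeta^{(i-\frac{n-1}2)a}.
$$
Then $[n]_0=n$, and
$[n]_a=(\zeta^{na/2}-\zeta^{-na/2})/(\zeta^{a/2}-\zeta^{-a/2})$ for $a\ne0$.

\begin{thm}\label{main1}
Let $m\in\N$ and $c\in\N^{24}$. Let $d\in\Z^{24}$ be a nonzero vector with
nonnegative entries, $k$ of which vanish, and suppose that
\begin{equation}\label{cond}
m\prod_{d_j\ne0}[c_j]_{d_j}=\sigma_2-\sigma_1+24 .
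\end{equation}
Then $N=\frac12\sum d_j^2$ is an integer, and
\begin{gather*}
\phi=\TB(d)\in J_{k,N}\weak(2),\qquad
\Xi=\TB(c_1d_1,\dots,c_{24}d_{24})\in J_{k,2N}\weak(2),\\
\psi=\frac{\phi|V_2-m\Xi}{\phi}+\frac{\delta}{2}\,\phi\in J_{0,N}\wh(\Z).
\end{gather*}
The Borcherds product of $\psi$ is antisymmetric:
$$
\Borch(\psi)=\tilde\phi\exp(-\Grit(\psi))\in M_k\mero(K(N))^{\epsilon},
\qquad\epsilon=(-1)^{k+1}.
$$
\end{thm}

In \cite[Theorem 5.1]{GPY} only the $\ell=24-k$ nonzero entries of $d$ are
listed. If $\sigma_1'$ and $\sigma_2'$ are formed from these entries alone, then
$\sigma_1=\sigma_1'+2k$ and $\sigma_2=\sigma_2'+2k\sigma_1'+2k(k-1)$. So the
right side of \eqref{cond} is the expression
$\sigma_2'+(2k-1)\sigma_1'+2k^2-3k+\ell$ used there.

\begin{proof}
Put $\zeta=e^{ix}$. Modulo $x^4$ we have $r_j=2-d_j^2x^2$ and
$[n]_a=n(1-\frac1{24}(n^2-1)a^2x^2)$, so \eqref{cond} reads
$$
\Bigl(m\prod_{d_j\ne0}c_j\Bigr)\Bigl(1-\frac{x^2}{24}\sum(c_j^2-1)d_j^2\Bigr)
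=1080\Bigl(1-\frac{x^2}{24}\sum d_j^2\Bigr).
$$
Hence $\sum(c_j^2-1)d_j^2=\sum d_j^2$. Modulo $2$ this gives
$\sum d_j\equiv\sum(c_j-1)d_j$. The last sum is even, because it is twice the
largest exponent of $\zeta$ in \eqref{cond}. So $N$ is an integer,
$\frac12\sum c_j^2d_j^2=2N$, and $\phi$ and $\Xi$ lie in the stated spaces. It
follows that $\psi$ transforms with weight $0$ and index $N$.

By Lemma~\ref{key},
$$
\psi=\frac{\Theta_d}{\Delta}
-m\prod_{d_j\ne0}\frac{\vartheta(\tau,c_jd_jz)}{\vartheta(\tau,d_jz)} .
$$
The first term is holomorphic with integral coefficients. The second is
holomorphic because multiplication by $c_j$ maps $\Z+\tau\Z$ into itself. By
\eqref{TB} it equals the left side of \eqref{cond} times a series in
$1+q\,\Z[\zeta^{\pm1}][[q]]$. Thus $\psi\in J_{0,N}\wh(\Z)$, and \eqref{roots}
and \eqref{cond} give
$$
\psi=q^{-1}+\sigma_1+O(q)
=q^{-1}+2k+\sum_{d_j\ne0}(\zeta^{d_j}+\zeta^{-d_j})+O(q).
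$$
Theorem~\ref{BP} now applies with weight $k$, $A=2$, $B=\frac12\sum d_j\in\Z$,
$C=N$ and $D_0=1$. The factor in front of $\exp(-\Grit(\psi))$ is $\tilde\phi$.
\end{proof}

\section{Second Version of the Theorem}

The diophantine form of the hypothesis is the Taylor expansion of \eqref{cond}.
Put $b_n=\frac{(-1)^n}{(2n)!}\zeta_{\Q}(1-2n)$, where $\zeta_{\Q}$ is the Riemann
zeta function.

\begin{df}
{\rm(\cite[\S6]{GPY})}
For $c\in\N^{24}$ with $\prod c_j=1080$, let $A_c$ be the algebraic set of those
$d\in\C^{24}$ for which the following holds in $\C[[x]]$:
\begin{multline}\label{series}
\exp\Bigl(\sum_{n\ge1}b_nx^{2n}\sum_{j}(1-c_j^{2n})d_j^{2n}\Bigr)=1+{}\\
\frac1{540}\sum_{n\ge1}\frac{(-1)^nx^{2n}}{(2n)!}
\Bigl(\sum_{i<j}\bigl((d_i+d_j)^{2n}+(d_i-d_j)^{2n}\bigr)-\sum_jd_j^{2n}\Bigr).
\end{multline}
\end{df}

\begin{thm}\label{main2}
Let $c\in\N^{24}$ with $\prod c_j=1080$, and let $d$ be a nonzero integral point
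of $A_c$. Replace each $d_j$ by $|d_j|$ and put $m=\prod_{d_j=0}c_j$. Then all
the conclusions of Theorem~\ref{main1} hold.
\end{thm}

\begin{proof}
Put $\zeta=e^{ix}$ again. By the classical expansion
$\log\frac{\sin(x/2)}{x/2}=-\sum b_nx^{2n}$, the left side of \eqref{series} is
the Taylor series of $\prod_j([c_j]_{d_j}/c_j)$. Since $r_j=2\cos d_jx$ and
$r_ir_j=2\cos(d_i+d_j)x+2\cos(d_i-d_j)x$, the right side is the Taylor series of
$(\sigma_2-\sigma_1+24)/1080$. Both functions are entire. Hence $d\in\Z^{24}$
lies in $A_c$ if and only if
\begin{equation}\label{cond24}
\prod_{j=1}^{24}[c_j]_{d_j}=\sigma_2-\sigma_1+24 .
\end{equation}
This equation does not see the signs of the $d_j$, and it is \eqref{cond}
because $[c_j]_0=c_j$.
\end{proof}

\section{The two families of integral points}\label{families}

Take $c=(5,3,3,3,2,2,2,1,\dots,1)$. A computer search in \cite[\S7]{GPY} found
two families $\mathcal F_1$ and $\mathcal F_2$ in $A_c$, each linear in two
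integers $\alpha$ and $\beta$. The authors remark there that they lack a direct
argument for the solvability of the equations. Here is one.

Up to order and signs, both families consist of the $23$ entries
\begin{gather*}
0,\ 0,\ \beta,\ \beta,\ 2\beta,\ 2\beta,\ 3\beta,\ 4\beta,\\
\alpha+i\beta\ \ (|i|\le3),\qquad\alpha+i\beta\ \ (|i|\le1),\qquad
2\alpha+i\beta\ \ (|i|\le2)
\end{gather*}
and one more entry $\gamma$. This entry and the first seven coordinates are
$$
\begin{array}{lll}
\mathcal F_1:&\gamma=2\alpha+3\beta,&
(\beta,\ 2\beta,\ \beta+\alpha,\ \beta-\alpha,\ 2\beta+\alpha,\ 2\alpha,\ \alpha);\\
\mathcal F_2:&\gamma=\beta,&
(\beta,\ \alpha+\beta,\ \alpha,\ \alpha-\beta,\ \alpha+2\beta,\ \alpha-2\beta,\ 2\beta).
\end{array}
$$

\begin{lm}
Both families satisfy \eqref{cond24}, and so lie in $A_c$.
\end{lm}

\begin{proof}
Write $\langle a\rangle=\zeta^a+\zeta^{-a}$, and treat $X=\langle\alpha\rangle$
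and $Y=\langle\beta\rangle$ as independent variables. The list of entries says
that $\sigma_1=G+E$, where $E=[3]_\gamma$ and
$$
G=[5]_\beta[3]_{\alpha+\beta}[3]_{\alpha-\beta}=(Y^2+Y-1)(X^2+XY+Y^2-3).
$$
For a Laurent polynomial $g$, put $\lambda(g)=\frac12(g(\zeta)^2-g(\zeta^2))$.
Then $\lambda(\sigma_1)=\sigma_2+24$ and $\lambda(E)=E$. Inspection of the three
factors of $G$ shows that $\zeta\mapsto\zeta^2$ takes $G(X,Y)$ to
$G(X,Y)G(X,-Y)$. Hence $\lambda(G)=G\,G\odd$, where
$$
G\odd=Y(Y^2-1)(X+1)+Y(X^2-2)
$$
is the part of $G$ that is odd in $Y$. Therefore
$$
\sigma_2-\sigma_1+24=\lambda(G)+GE+\lambda(E)-G-E
=G\,(G\odd+\langle\gamma\rangle).
$$
It remains to factor $G\odd+\langle\gamma\rangle$. For $\gamma=\beta$ it is
$$
Y(X+1)(X+Y^2-2)=[2]_{2\beta}[3]_\alpha[2]_{\alpha+2\beta}[2]_{\alpha-2\beta}.
$$
For $\gamma=2\alpha+3\beta$ we have $Y^2-1=[3]_{2\beta}$ and
$Y(X^2-2)+\langle\gamma\rangle=[3]_{2\beta}\langle\beta+2\alpha\rangle$, so it is
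$$
[3]_{2\beta}\sum_{i=-1}^{2}\langle\beta+i\alpha\rangle
=[3]_{2\beta}[2]_{2\beta+\alpha}[2]_{2\alpha}[2]_{\alpha}.
$$
In both cases, multiplying by $G$ gives the left side of \eqref{cond24}.
\end{proof}

\section{Weights one and zero}\label{low}

The solutions in \cite{GPY} all have weight at least two, but weight one also
occurs. For $d=(0,1,2,\dots,23)$ we have $\sigma_1=[47]_1+1$, and so
$$
\sigma_2-\sigma_1+24=\lambda([47]_1)-1=\frac{[47]_1[46]_1}{[2]_1}-1
=[45]_1[24]_2 .
$$
Theorem~\ref{main1} gives an antisymmetric Borcherds product in
$M_1\mero(K(2162))^{+}$.

Finally, suppose that a solution of \eqref{cond} has $k=0$. The coefficient of
$q^2\zeta^{B}$ in $\phi$ is $1$, where $B=\frac12\sum d_j$. Since $\psi$ is
integral, the same coefficient of $(\phi|V_2-m\Xi)/\phi=\psi-\frac12\phi$ lies in
$\frac12+\Z$. So the term $\frac{\delta}{2}\phi$ cannot be dropped from
Theorem~\ref{main1}. The cause is the coefficient $2^{k-1}$ in \eqref{V2}: the
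integrality of $(\phi|V_2)/\phi$, on which the proof in \cite{GPY} relies, needs
$k\ge1$.

\end{document}
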